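\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Oo}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
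\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{Asymptotic expansions for model functions over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a finite-length representation of a reductive $p$-adic group $G$, and let $\chi$ be a character of an algebraic subgroup $H$ with $\dim\Hom_H(\pi,\chi)<\infty$. We prove that the functions in the resulting models are given on $G$ by closed formulas, and have asymptotic expansions along every split torus, when $H$ is connected solvable, reductive, or a Whittaker induction of a reductive group. Neither uniqueness nor sphericity is assumed. In particular we obtain expansions of $(k,c)$ model functions on the diagonal torus and on the full Levi subgroup, for all $k$ and $c$. Some hypothesis is necessary: we construct a model of multiplicity one whose functions are not even of moderate growth. As an application, local zeta integrals of the models above are rational functions with a common denominator.
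\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, with a nontrivial additive character $\psi$. Let $G$ be a connected reductive group over $F$, $H$ an algebraic subgroup, and $\chi$ a smooth character of $H$. For a finite-length representation $\pi$ of $G$ and $\lambda\in\Hom_H(\pi,\chi)$, the model attached to $\lambda$ consists of the functions
\[W_\xi(g)=\lambda(\pi(g)\xi),\qquad\xi\in\pi.\]
Our guiding example is the $(k,c)$ model of the generalized doubling method. There $G=\GL_{kc}$, $H$ is the unipotent radical of the standard parabolic subgroup of type $(c^k)$, and $\chi(u)=\psi(\sum_i\operatorname{tr}u_{i,i+1})$.

A \emph{finite function} on $(F^\times)^l$ is a linear combination of products of smooth characters and polynomials in the valuations. Let $\norm\cdot$ be a height on $G$.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:A}
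Assume that $\dim\Hom_H(\pi,\chi)<\infty$ and that one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $H$ is connected and solvable, for instance unipotent.
\item $H$ is reductive or, more generally, $(H,\chi)$ is Whittaker induced (\S~\ref{ssec:whit}).
\item $H$ is arbitrary and $\pi$ is parabolically induced from an irreducible cuspidal representation.
\end{enumerate}
Then for every $\lambda$ and $\xi$ there are nonzero regular functions $p_1,\dots,p_l$ on $G$, finite functions $\gamma_1,\dots,\gamma_r$ on $(F^\times)^l$ and semialgebraic maps $h_1,\dots,h_r\colon G\to F$ such that
\begin{equation}\label{eq:closed}
W_\xi(g)=\sum_{i=1}^r\psi(h_i(g))\,\gamma_i\big(p_1(g),\dots,p_l(g)\big)\qquad\text{whenever }p_1(g)\cdots p_l(g)\ne0.
\end{equation}
Moreover $\abs{W_\xi(g)}\le C(\xi)\norm g^D$ on $G$, with $D$ independent of $\xi$.
\end{theorem}

Since $W_\xi$ is locally constant, \eqref{eq:closed} determines it everywhere. Case (a) contains the degenerate Whittaker models attached to maximal orbits in the wave front set, for any $G$; these are finite-dimensional by \cite{MW87,Var14}. Case (b) contains symmetric spaces and the Bessel and Shalika models. Case (c) implies that if $(H,\chi)$ has finite multiplicity in every irreducible representation, then the conclusion holds for every irreducible representation.

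\begin{theorem}[see Theorem~\ref{thm:torus}]\label{thm:B}
In the situation of Theorem~\ref{thm:A}, let $T\subset G$ be a split torus of rank $d$. There is a finite set $\Gamma$ of pairs $(\gamma,\ell)$, with $\gamma$ a finite function on $T$ and $\ell\colon T\to(F^\times)^d$ an isomorphism of tori, such that for each $\xi$ there are $\phi_{\gamma,\ell}\in\cS(F^d)$ with
\begin{equation}\label{eq:expansion}
W_\xi(t)=\sum_{(\gamma,\ell)\in\Gamma}\gamma(t)\,\phi_{\gamma,\ell}(\ell(t)),\qquad\forall t\in T.
\end{equation}
\end{theorem}

This is the classical form of the expansion of Whittaker functions, except that finitely many coordinate systems $\ell$ take the place of the simple roots.

Kaplan \cite{Kap26} proved that $(k,c)$ model functions have moderate growth, and bounded them on the Levi subgroup $M=\GL_c^k$. He singled out their expansion along the diagonal torus as a difficult problem, and observed that even this would say little about $M$. Theorem~\ref{thm:B} solves that problem, and Theorem~\ref{thm:kc} gives an expansion on all of $M$. The results for unipotent $H$ also hold for Brylinski--Deligne central extensions (\S~\ref{sec:covers}).

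One might expect finite multiplicity to suffice for every $H$ and $\pi$. It does not.

\begin{theorem}[see Theorem~\ref{thm:counter}]\label{thm:C}
There are a split group $G$, a connected algebraic subgroup $H$, a unitary character $\chi$ and an irreducible unitary $\pi$ such that $\dim\Hom_H(\pi,\chi)=1$ and no nonzero function in the model has moderate growth.
\end{theorem}

To prove Theorem~\ref{thm:A} we recover $\lambda$ from ordinary matrix coefficients, by operations which preserve the shape \eqref{eq:closed}. Integration is such an operation, by the work of Denef \cite{Den85} and Cluckers--Loeser \cite{CL10}. So is the extraction of a coefficient from an asymptotic expansion. For unipotent $H$, we average matrix coefficients over growing compact subgroups and take inner products. The asymptotic coefficients are equivariant functionals, and positivity shows that there are enough of them. The Artin--Rees lemma then gives (a) and (c). For (b) we sum idempotents, with signs, over an $H$-stable convex subset of the building. This writes $\lambda$ as a stable integral over $H$ of matrix coefficients.

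The method does not identify $\Gamma$ or the $p_j$, and it is not uniform in $F$. In particular it does not recover the explicit exponent of \cite{Kap26}.

For Whittaker functions, \eqref{eq:expansion} is known from \cite{JPSS79,CS80,LM09}. For $(k,c)$ models, the case $k=2$ follows from Jacquet--Rallis \cite{JR96}, and Luo \cite{Luo24} treated the subgroup of $M$ whose last $k-1$ blocks are scalar. Asymptotics are also known for symmetric spaces \cite{Lag08,KT08,Del10} and for wavefront spherical varieties of split groups \cite{SV17}, with applications to zeta integrals in \cite{Li18}. Those arguments go through Jacquet modules and the geometry of the space at infinity.

Several ingredients of our proofs have precedents. Definable equivariant distributions were studied by Hong and Sun \cite{HS17}. Glazer, Lapid, Mao and Shusterman \cite{GLMS26} combined constructibility with integrals of squared matrix coefficients in order to bound supports; this is the closest antecedent of \S~\ref{sec:unipotent}. The alternating sums of \S~\ref{sec:reductive} and their stabilization are due, for convex subcomplexes of the building, to Meyer--Solleveld \cite{MS10} and Bezrukavnikov--Kazhdan--Varshavsky \cite{BKV16}. We need other convex sets, so we prove the required version.

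Section~\ref{sec:prelim} introduces the class of functions we work with, and \S~\ref{sec:mc} shows that it contains matrix coefficients. The functionals are constructed in \S\S~\ref{sec:unipotent}--\ref{sec:reductive}. The three theorems above are proved in \S\S~\ref{sec:closed}--\ref{sec:counter}. Central extensions are treated in \S~\ref{sec:covers}. In \S~\ref{sec:applications} we specialize to $(k,c)$ models and prove the rationality of zeta integrals, among them the Rankin--Selberg integrals introduced in \cite{Kap26}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\Oo$ be the ring of integers of $F$, $\fp=\varpi\Oo$ its maximal ideal and $q=\abs{\Oo/\fp}$. Algebraic groups are linear and defined over $F$. We use the same letter for a group and for its $F$-points, and boldface when the variety is meant. Representations are smooth and complex, and $\cS(X)$ is the space of Schwartz--Bruhat functions on $X$. The $(H,\chi)$-coinvariants of $\pi$ are denoted $J_{H,\chi}(\pi)$; their dual is $\Hom_H(\pi,\chi)$.

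Fix a faithful matrix representation of $G$. Let $\norm g$ be the largest absolute value of an entry of $g$ or $g^{-1}$, and let $K(n)$, $n\ge1$, be the principal congruence subgroups.

\subsection{Definable sets}
A subset of $F^a\times\bZ^b$ is \emph{definable} if it is given by a first-order formula with parameters, in the field $F$, the ordered group $\bZ$ and the map $\val$. A map is definable if its graph is. Compact open subsets of $G$ are definable, and so is $\{(t,n):t\in\varpi^n(1+\fp^j)\}$ for each fixed $j\geq 1$. We use the following facts; see \cite{Mac76,PR84,Den84,Den85,vdD84} and \cite[\S\S2--3]{CGH14}.
\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item\label{D1} A definable subset of $F^a$ is semialgebraic, that is, a Boolean combination of sets $\{x:p(x)\in F^{\times N}\}$ with $p$ a polynomial. A definable $\bZ$-valued function on it has the form $\frac1e\val(p/p')$, with polynomials $p,p'$, on each piece of a finite definable partition.
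\item\label{D2} A definable subset of $X\times\bZ^d$ has the form $\{(x,n):(\alpha(x),n)\in Y\}$, where $\alpha\colon X\to\bZ^l$ is definable and $Y$ is a Presburger set, that is, a Boolean combination of linear inequalities and congruences. Presburger functions are piecewise affine.
\item\label{D3} A definable surjection of semialgebraic sets has a definable section. A semialgebraic subset of $F^a\times F$ with countable fibers is a finite union of graphs of definable maps.
\item\label{D4} If $Y\subset X\times F^d$ is definable with bounded fibers and $h\colon Y\to F$ is definable, then $\vol(Y_x)\in\cC(X)$ and $\int_{Y_x}\psi(h(x,y))\,dy\in\cE(X)$, in the notation below.
\end{enumerate}

\subsection{Elementary functions}
\begin{definition}
For a definable set $X$, let $\cC(X)$ be the $\bC$-algebra generated by the functions $\alpha$ and $z^\alpha$, where $\alpha\colon X\to\bZ$ is definable and $z\in\bC^\times$. Let $\cE(X)$ be generated by $\cC(X)$ and the functions $\psi\circ h$, with $h\colon X\to F$ definable. We call the elements of $\cE(X)$ \emph{elementary}.
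\end{definition}
These are the constructible exponential functions of \cite{CL10}, with arbitrary bases $z$ allowed. They are stable under complex conjugation, definable pullback and extension by zero.

An \emph{exponential polynomial} on $\bZ^d$ is a linear combination of products of characters and polynomials. A \emph{cone function} is the product of an exponential polynomial and the indicator of a set $\{\beta_1\ge b_1,\dots,\beta_r\ge b_r\}$, where $r\ge0$, $b_j\in\bZ$, and the $\beta_j$ are linearly independent integral linear forms. The next two lemmas also hold for $\cC$ in place of $\cE$, with the same proofs.

\begin{lemma}\label{lem:cones}
Every $f\in\cE(X\times\bZ^d)$ is a finite sum
\[f(x,n)=\sum_ic_i(x)\,\varphi_i(n-\alpha_i(x)),\]
with $c_i\in\cE(X)$, definable maps $\alpha_i\colon X\to\bZ^d$ and cone functions $\varphi_i$.
\end{lemma}
\begin{proof}
By \ref{D3}, a definable $h\colon X\times\bZ^d\to F$ is piecewise independent of $n$. The indicator of a coset of finite index in $\bZ^d$ is an exponential polynomial. Hence by \ref{D2}, $f$ is a sum of terms $c(x)P(n)\prod_jH_j$. Here $c\in\cE(X)$, $P$ is an exponential polynomial, and $H_j$ is the indicator of $\beta_j(n)>b_j(x)-\frac12$ with $b_j\colon X\to\bZ$ definable.

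We remove linear dependences as in \cite{VG87}. Suppose that $\sum_{J_+}a_j\beta_j=\sum_{J_-}a_j\beta_j$, where $a_j>0$ and $J_\pm$ are disjoint and not both empty. After partitioning $X$ and possibly exchanging $J_+$ and $J_-$, we have $\sum_{J_+}a_j(b_j-\frac12)\ge\sum_{J_-}a_j(b_j-\frac12)$. Then $\prod_{J_+}H_j\prod_{J_-}(1-H_j)=0$, which expresses $\prod_{J_+\cup J_-}H_j$ through shorter products.

We may therefore assume the $\beta_j$ independent. Choose $e\ge1$ and $\nu_j\in\bZ^d$ with $\beta_i(\nu_j)=e\delta_{ij}$. Translation by $\alpha(x)=\sum_j\lfloor b_j(x)/e\rfloor\nu_j$ brings all $b_j(x)$ into $[0,e)$, leaving finitely many possibilities. Finally $P(n)$ is a sum of products $P'(\alpha(x))P''(n-\alpha(x))$ of exponential polynomials.
\end{proof}

\begin{lemma}\label{lem:calculus}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Let $f\in\cE(X\times\bZ)$. There are unique $c_{z,k}\in\cE(X)$, finitely many of them nonzero, such that for each $x$ we have $f(x,n)=\sum_{z,k}c_{z,k}(x)z^nn^k$ for all large $n$.
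\item If $\lim_{n\to+\infty}f(x,n)$ exists for all $x$, it is elementary.
\item Let $Y$ be an algebraic group with a left Haar measure. If $f\in\cE(X\times Y)$ and each $f(x,\cdot)$ is integrable, then $\int_Yf(x,y)\,dy$ is elementary.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:cones} and the linear independence of the germs $z^nn^k$.

In (ii), the limit equals $\lim_{t\to1^-}(1-t)\sum_{n\ge0}f(x,n)t^n$ by Abel's theorem. The series is a rational function of $t$, so its pole at $1$ is at most simple and the limit is $c_{1,0}(x)$.

For (iii), \'etale coordinates and \ref{D3} reduce us to $Y=F^d$. Write $f=\sum_i\psi(h_i)P_i(\alpha)$, with exponential polynomials $P_i$ and a definable $\alpha\colon X\times F^d\to\bZ^b$. Include the functions $\min(0,\val y_j)$ among the coordinates of $\alpha$. By \ref{D4}, the integral of $f$ over $\{y:\alpha(x,y)=n\}$ is elementary in $(x,n)$. It is absolutely summable in $n$, and we sum one variable at a time. A cone function on $\bZ$ has a discrete primitive in $\cC(\bZ)$. So by Lemma~\ref{lem:cones} the sum over $[-m,m]$ is elementary in $m$ and the other variables. Now apply (ii).
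\end{proof}

\begin{lemma}\label{lem:germ}
Let $X$ be semialgebraic and $f\in\cE(X\times F^\times)$. There is $m_0\geq 1$ with the following property. If $f(x,\cdot)$ is invariant under some open subgroup of $F^\times$, then near $0$ it is invariant under $1+\fp^{m_0}$.
\end{lemma}
\begin{proof}
Write $f=\sum_i\psi(h_i)c_i$ with $c_i\in\cC(X\times F^\times)$, and let $\mathfrak b\subset\ker\psi$ be a nonzero ideal. Apply \ref{D1} to the $\bZ$-valued functions occurring in $c_i$, to $\min(0,\val h_i)$, and to the sets $\{(x,b,s):h_i(x,s)\in b+\mathfrak b\}$, with a common $N$. Near $0$, a nonzero polynomial in $s$ is its lowest term times an $N$-th power of a unit. Hence, for fixed $x$ and small $s$ in a fixed coset of $F^{\times N}$, $c_i(x,s)$ depends only on $\val s$, and either $\psi(h_i(x,s))$ is constant or $\abs{h_i(x,s)}\to\infty$.

In the second case, averaging over a small open subgroup kills $\psi(h_i(x,\cdot))$ near $0$. Indeed, by \ref{D1} the graph of $h_i(x,\cdot)$ lies on an algebraic curve. By Puiseux's theorem, the coset is near $0$ a finite union of sets $\{at^e:t\in F^{\times N'}\}$, on each of which $y(t)=h_i(x,at^e)$ is a convergent Laurent series with a pole, say of order $k$. As $t\to0$, $y(t\epsilon)/y(t)$ tends to $\epsilon^{-k}$ as a power series on $1+\fp$. So for large $j$ and small $t$ it maps $1+\fp^j$ onto $1+k\fp^j$, multiplying distances by $\abs k$. Thus $\int_{1+\fp^j}\psi(y(t\epsilon))\,d\epsilon=0$ once $\abs{y(t)}$ is large.

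Averaging $f(x,\cdot)$ over a small subgroup which fixes it leaves only the terms of the first kind. Take $m_0$ with $1+\fp^{m_0}\subset F^{\times N}$.
\end{proof}

\subsection{Whittaker induction}\label{ssec:whit}
Let $(\mathsf e,\mathsf h,\mathsf f)$ be an $\mathfrak{sl}_2$-triple in $\fg=\operatorname{Lie}G$, possibly zero, and let $\fg=\bigoplus\fg_i$ be the grading by $\mathsf h$, with $\mathsf f\in\fg_{-2}$. Put $V_j=\exp\fg_{\ge j}$ for $j=1,2$. We call $(H,\chi)$ \emph{Whittaker induced} if, for some triple, $H=L\ltimes U$, where $L$ is a reductive group (not necessarily connected) centralizing the triple, $V_2\subset U\subset V_1$, and
\[\chi(\exp X)=\psi(\langle\mathsf f,X\rangle),\qquad X\in\fg_{\ge2}.\]
Here $\langle\ ,\ \rangle$ is the Killing form. The zero triple gives all reductive subgroups with all their characters.

\section{Matrix coefficients}\label{sec:mc}

\begin{proposition}\label{prop:mc}
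Matrix coefficients of admissible representations of $G$ belong to $\cC(G)$. A smooth character of an algebraic group $H$ belongs to $\cE(H)$, and to $\cC(H)$ if it is trivial on the unipotent radical.
\end{proposition}
\begin{proof}
Fix a maximal split torus and a minimal parabolic subgroup containing it. Let $\nu_1,\dots,\nu_r$ generate the monoid of dominant cocharacters, and put $a_n=\prod_i\nu_i(\varpi)^{n_i}$ for $n\in\bZ_{\ge0}^r$. By the Cartan decomposition, $G=\bigcup_n\Omega a_n\Omega$ with $\Omega$ compact.

Given $\xi$ and $\xi^\vee$, take a compact open subgroup $K'$ with an Iwahori factorization which fixes $\pi(\Omega)\xi$ and $\pi^\vee(\Omega^{-1})\xi^\vee$. Let $e$ be the projection on $K'$-invariants. By \cite[Lemma~4.1.5]{Cas95}, $e\pi(a_n)e=T_1^{n_1}\cdots T_r^{n_r}$ on the finite-dimensional space $\pi^{K'}$, where $T_i=e\pi(\nu_i(\varpi))e$. Each $g$ lies in a set $\omega K'a_nK'\omega'$ with $\omega,\omega'$ in a fixed finite subset of $\Omega$, and then
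\[\langle\pi(g)\xi,\xi^\vee\rangle=\big\langle T_1^{n_1}\cdots T_r^{n_r}\pi(\omega')\xi,\ \pi^\vee(\omega^{-1})\xi^\vee\big\rangle.\]
The lexicographically least such $(\omega,\omega',n)$ is a definable function of $g$. By the Jordan form, the entries of $T_i^{n_i}$ belong to $\cC(\bZ_{\ge0})$. This proves the first assertion.

For the second, take a Levi decomposition $H=L\ltimes U$. The first assertion applies to the identity component of $L$, hence to $L$. A character of $U$ is $\psi\circ h$ for an algebraic homomorphism $h\colon U\to F$.
\end{proof}

\begin{definition}
An \emph{elementary module} is a smooth representation $\cV$ of $G$ on a space of functions $G\to\bC^b$, acting by right translation, together with a spanning family $(f_x)_{x\in X}$ such that $f_x(g)$ is elementary in $(x,g)$. A family $(\lambda_y)_{y\in Y}$ of linear forms on $\cV$ is \emph{elementary} if $\lambda_y(g\cdot f_x)$ is elementary in $(y,g,x)$. Here $X$ and $Y$ are definable sets.
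\end{definition}

Every $\pi$ of finite length is an elementary module. Choose finitely many generators $\xi_i$ of $\pi$ and $\xi_j^\vee$ of $\pi^\vee$, identify $\xi$ with $g\mapsto(\langle\pi(g)\xi,\xi_j^\vee\rangle)_j$, and take the family $\pi(g)\xi_i$. A functional $\lambda$ on $\pi$ is then elementary exactly when all the $W_\xi$ are.

\section{Unipotent subgroups}\label{sec:unipotent}

\begin{proposition}\label{prop:unipotent}
Let $\cV$ be an elementary module, $U\subset G$ a unipotent subgroup and $\chi$ a character of $U$. There is an elementary family in $\Hom_U(\cV,\chi)$ which separates the points of $J_{U,\chi}(\cV)$.
\end{proposition}
\begin{proof}
Realize $U$ by upper unitriangular matrices. The groups $U_n=\{u:\abs{u_{ij}}\le q^{n(j-i)}\}$, $n\ge1$, form a definable family of compact open subgroups exhausting $U$. Put $e_nf=\int_{U_n}\chi(u)^{-1}u\cdot f\,du$ and
\begin{equation}\label{eq:gram}
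B_{n,m}(f,f')=\int_{\norm g\le q^m}\big((e_nf)(g),(e_nf')(g)\big)\,dg,
\end{equation}
where $(\ ,\ )$ is the Hermitian product on $\bC^b$. By Lemma~\ref{lem:calculus}(iii), $B_{n,m}(g\cdot f_x,f_y)$ is elementary in $(g,x,y,n,m)$. Apply Lemma~\ref{lem:calculus}(i) in $m$, and then in $n$:
\[B_{n,m}=\sum_\sigma B_n^\sigma\,\sigma(m)\quad(m\gg0),\qquad B_n^\sigma=\sum_{\sigma'}B^{\sigma,\sigma'}\sigma'(n)\quad(n\gg0).\]
Here $\sigma$ and $\sigma'$ run over finite sets of functions $z^jj^k$ of an integer $j$. Since the $f_x$ span $\cV$ and the coefficients are unique, these expansions hold at every pair $(f,f')$, and the $B^{\sigma,\sigma'}$ are sesquilinear forms. The functionals $B^{\sigma,\sigma'}(\cdot,f_y)$ form an elementary family. They are $(U,\chi)$-equivariant, because $e_n(u\cdot f)=\chi(u)e_nf$ for large $n$.

Let $f$ have nonzero image in $J_{U,\chi}(\cV)$. The image of $e_nf$ is $\vol(U_n)$ times that of $f$, so $e_nf\ne0$. Hence for every $n$ we have $B_{n,m}(f,f)>0$ for all large $m$. So for some $\sigma$, $B_n^\sigma(f,f)\ne0$ for infinitely many $n$, and therefore $B^{\sigma,\sigma'}(f,f)\ne0$ for some $\sigma'$. It follows that $B^{\sigma,\sigma'}(f,f_y)\ne0$ for some $y$.
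\end{proof}

If $J_{U,\chi}(\cV)$ is finite-dimensional, a separating family spans its dual. Thus in that case every $\lambda\in\Hom_U(\cV,\chi)$ is elementary.

\section{Solvable subgroups and induced representations}\label{sec:solvable}

\begin{lemma}\label{lem:AR}
Let $\cA$ be a commutative Noetherian $\bC$-algebra, $\fm$ an ideal with $\cA/\fm=\bC$, and $\cN$ a finitely generated $\cA$-module. Let $\cM$ be an $\cA$-module with $\dim\cM/\fm\cM<\infty$, and let $(\Phi_y)$ be a family of $\cA$-linear maps $\cM\to\cN$ with $\bigcap\ker\Phi_y=0$. Then every linear form on $\cM/\fm\cM$ is a finite sum $\sum_y\ell_y\circ\Phi_y$, where the $\ell_y$ are linear forms on $\cN/\fm^k\cN$ for some $k$.
\end{lemma}
\begin{proof}
Choose a finitely generated submodule $\cM'$ with $\cM=\cM'+\fm\cM$. The module $\Hom_\cA(\cM',\cN)$ is Noetherian. So there is a finite set $J$ of indices such that for each $y$, some $\Psi=\Phi_y-\sum_{j\in J}a_j\Phi_j$ with $a_j\in\cA$ vanishes on $\cM'$. Then $\Psi(\cM)=\fm\Psi(\cM)$, so $\Psi(\cM)\subset\bigcap_k\fm^k\cN$. By Krull's theorem this intersection is killed by some $s\in1+\fm$.

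Let $\Phi_J\colon\cM\to\cN^J$ be the product map. If $\Phi_J(v)=0$, then $\Phi_y(sv)=0$ for all $y$, so $sv=0$ and $v\in\fm\cM$. The given form thus descends to $\Phi_J(\cM)/\fm\Phi_J(\cM)$. By the Artin--Rees lemma it vanishes on $\Phi_J(\cM)\cap\fm^k\cN^J$ for some $k$. Extend it to $\cN^J/\fm^k\cN^J$.
\end{proof}

\begin{proposition}\label{prop:cuspidal}
Let $\cV$ be an elementary module and $Q=L\ltimes U\subset G$, with $L$ connected reductive and $U$ unipotent. Let $\tau$ be a representation of $Q$ on which $U$ acts by a character $\chi$, and which is irreducible and cuspidal on $L$. Assume $\dim\Hom_Q(\cV,\tau)<\infty$. Then $f\mapsto\langle\Lambda f,w_0^\vee\rangle$ is elementary for all $\Lambda\in\Hom_Q(\cV,\tau)$ and $w_0^\vee\in\tau^\vee$.
\end{proposition}
\begin{proof}
Let $L^1$ be the common kernel of the unramified characters of $L$. The quotient map $\deg\colon L\to L/L^1\cong\bZ^d$ is definable. Let $\cA=\bC[L/L^1]$, with augmentation ideal $\fm$, and let $\cM$ be the $\cA$-module of $L^1U$-coinvariants of $\cV\otimes\tau^\vee$. The dual of $\cM/\fm\cM$ is $\Hom_Q(\cV,\tau)$.

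The restriction of $\tau^\vee$ to $L^1$ is a finite direct sum of irreducible representations with compactly supported matrix coefficients. By Schur orthogonality there are $w_i\in\tau$ and $w_i^\vee\in\tau^\vee$, $1\le i\le r$, such that
\[w^\vee=\sum_i\int_{L^1}\langle w_i,\tau^\vee(l)w^\vee\rangle\,\tau^\vee(l)^{-1}w_i^\vee\,dl,\qquad\forall w^\vee\in\tau^\vee.\]
Hence in $\cM$,
\begin{equation}\label{eq:schur}
f\otimes w^\vee=\sum_i\Big(\int_{L^1}\langle w_i,\tau^\vee(l)w^\vee\rangle\,l\cdot f\,dl\Big)\otimes w_i^\vee .
\end{equation}
Let $(\lambda_y)$ be the family of Proposition~\ref{prop:unipotent}, and put
\[\Phi_{y,i}(f\otimes w^\vee)(n)=\int_{\deg l=n}\lambda_y(l\cdot f)\,\langle w_i,\tau^\vee(l)w^\vee\rangle\,dl.\]
These are $\cA$-linear maps from $\cM$ to functions on $\bZ^d$, where $\cA$ acts by translations. By \eqref{eq:schur} and the separation property, their values at $n=0$ already separate the points of $\cM$.

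For $0\le j\le r$, the function $\Phi_{y,i}(g\cdot f_x\otimes w_j^\vee)(n)$ is elementary in $n$ and $\zeta=(y,i,j,g,x)$. By Lemma~\ref{lem:cones} it is a finite sum
\begin{equation}\label{eq:Phi}
\sum_ac_a(\zeta)\,\varphi_a(n-\alpha_a(\zeta)).
\end{equation}
The vectors $f_x\otimes w_j^\vee$ span $\cM$, by \eqref{eq:schur}. So all the $\Phi_{y,i}$ take values in the finitely generated module $\cN=\sum_a\cA\varphi_a$, and Lemma~\ref{lem:AR} applies. If $\ell$ is a linear form on $\cN/\fm^k\cN$, then $\ell(\varphi_a(\cdot-\alpha))$ is a polynomial in $\alpha\in\bZ^d$, since its differences of order $k$ vanish. Applying $\ell$ to \eqref{eq:Phi} therefore gives an elementary function of $\zeta$.
\end{proof}

\begin{corollary}\label{cor:ac}
In cases (a) and (c) of Theorem~\ref{thm:A}, every $\lambda\in\Hom_H(\pi,\chi)$ is elementary.
\end{corollary}
\begin{proof}
For (a), apply the proposition with $\cV=\pi$, $Q=H$ and $\tau=\chi$.

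For (c), let $\pi=\Ind_P^G\sigma$ (normalized induction). Let $\cV$ be the space of functions
\[\varphi^\natural(g)=\int_H\chi(h)\varphi(hg)\,dh,\qquad\varphi\in\cS(G),\]
with $dh$ a left Haar measure. It is an elementary module, spanned by $f_{x,n}=(1_{xK(n)})^\natural$. Its contragredient is the space of smooth functions $W$ with $W(hg)=\chi(h)W(g)$, under the pairing $\int_G\varphi W$. By Frobenius reciprocity,
\[\Hom_H(\pi,\chi)=\Hom_G(\cV,\pi^\vee)=\Hom_P(\cV,\delta_P^{1/2}\sigma^\vee).\]
Let $\Lambda$ correspond to $\lambda$, and let $K$ be a compact open subgroup with $G=PK$. Then
\[\int_{xK(n)}W_\xi(g)\,dg=\int_K\langle\xi(\kappa),\Lambda(\kappa\cdot f_{x,n})\rangle\,d\kappa .\]
The function $\xi|_K$ is locally constant, so the right side is elementary in $x$ by the proposition. If $K(n)$ fixes $\xi$, the left side is $\vol(K(n))W_\xi(x)$.
\end{proof}

\section{Reductive subgroups and Whittaker induction}\label{sec:reductive}

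In this section $(H,\chi)$ is Whittaker induced, with the notation of \S~\ref{ssec:whit}.

\subsection{A compactness property}
\begin{lemma}\label{lem:proper}
There are an algebraic representation $E_1$ of $G$ and an $H$-fixed vector $y\in E_1$ with the following property. For every bounded set $C\subset E_1$ and every compact open subgroup $K'\subset G$, the set
\[\{g\in G:\ g^{-1}y\in C,\ \ \chi|_{H\cap gK'g^{-1}}=1\}\]
has relatively compact image in $H\backslash G$.
\end{lemma}
\begin{proof}
Let $P=M\ltimes V_1$ be the parabolic subgroup with Lie algebra $\fg_{\ge0}$, let $\overline V_1=\exp\fg_{\le-1}$, and put $\theta(p)=\det(\Ad(p)|\fg_{\ge1})$. Consider the polynomial
\[\Delta(X)=\prod_{i>0}\det\big((\operatorname{ad}X)^i\colon\fg_i\to\fg_{-i}\big),\qquad X\in\fg_{-2}.\]
We have $\Delta(\mathsf f)\ne0$ and
\begin{equation}\label{eq:Delta}
\Delta(\Ad(m)^{-1}\mathsf f)=\theta(m)^2\Delta(\mathsf f),\qquad m\in\mathbf M .
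\end{equation}
In particular $\theta^2$ is trivial on $\mathbf H$.

Let $\phi(g)$ be the determinant of the map $\fg_{\ge1}\to\fg/\fg_{\le0}\cong\fg_{\ge1}$ induced by $\Ad(g)^{-1}$. It is nonzero exactly on the open cell $\mathbf P\overline{\mathbf V}_1$, and $\phi(p\bar v)=\theta(p)^{-1}$. The variety $\mathbf H\backslash\mathbf P$ is affine, being the quotient of $(\mathbf U\backslash\mathbf V_1)\times\mathbf M$ by a free action of the reductive group $\mathbf L$. Let $a_1,\dots,a_l$ generate its coordinate ring, and extend them to the open cell by $a_j(p\bar v)=a_j(p)$. For large $N$ the functions $b_j=\phi^{2N}a_j$ are regular on $\mathbf G$ and left $H$-invariant. Let $y=(b_j)_j$, and let $E_1$ be the span of its left translates.

Take a compact set $K$ with $G=PK$. Let $g=p\kappa$ belong to the set in question, with $p=vm$, $v\in V_1$, $m\in M$. The group $K''=\bigcap_{\kappa\in K}\kappa K'\kappa^{-1}$ is open, and $\chi$ is trivial on $p(K''\cap V_2)p^{-1}$. Thus $\psi(\langle\Ad(m)^{-1}\mathsf f,\cdot\rangle)$ is trivial on a fixed lattice in $\fg_2$. So $\Ad(m)^{-1}\mathsf f$ is bounded, and by \eqref{eq:Delta} so is $\theta(p)$.

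Since $p^{-1}y\in KC$, evaluation at $1$ shows that the $b_j(p)$ are bounded. Hence so are the $a_j(p)=\theta(p)^{2N}b_j(p)$. The lemma follows, because $H\backslash P$ is open and closed in $(\mathbf H\backslash\mathbf P)(F)$.
\end{proof}

\subsection{The building}
Let $E$ be the direct sum of $E_1$, a faithful representation and the trivial representation $F$. Regard $y$ as an element $Y\in\Hom(F,E_1)\subset\End E$. It commutes with $H$.

Let $\cB$ be the extended building of $G$. By \cite[Theorem~2.2.1]{Lan00} there is a $G$-equivariant injection of $\cB$ into the extended building of $\GL(E)$, the space of norms on $E$. It maps the apartment of a maximal split torus $A_0$ affinely into the apartment of a split torus containing $A_0$. Write $\norm X_x$ for the operator norm attached to $x\in\cB$.

Fix a special point $o$ in the apartment of $A_0$, with stabilizer $K_o$. Write this apartment as $o+\fa$, where $\fa=X_*(A_0)\otimes\mathbb R$ and $\nu(\varpi)o=o+\nu$. In a suitable basis of $A_0$-eigenvectors, of weights $\beta_i$,
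\begin{equation}\label{eq:norm}
\norm X_{o+\nu}=\max_{i,j}\abs{X_{ij}}\,q^{c_i-c_j+\beta_{ij}(\nu)},\qquad\norm X_{gx}=\norm{g^{-1}Xg}_x,
\end{equation}
where $c_i\in\mathbb R$ and $\beta_{ij}=\beta_i-\beta_j$. The $\beta_{ij}$ span $\fa^*$. An element $g$ fixes $x$ if and only if $\norm{g^{\pm1}}_x\le1$.

Subdivide each facet of $\cB$ according to the lattice $\{X:\norm X_x\le1\}$, and call the pieces \emph{cells}. By \eqref{eq:norm} they are bounded relatively open polytopes. They form a locally finite $G$-invariant decomposition, with finitely many orbits and compact open stabilizers. Fix an integer $r\ge1$. The compact open subgroup
\[K_{x,r}=\{g\in G:\norm{g-1}_x<q^{-r}\}\]
depends only on the cell $\sigma$ containing $x$. Let $e_x=e_\sigma$ be the projection of $\pi$ onto its invariants.

For a finite set $\cX\subset\End E$ put
\[\Sigma(\cX)=\{x\in\cB:\norm X_x\le1\ \ \forall X\in\cX\}.\]
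This is a union of cells. If $\cX$ spans $\End E$ it is bounded, by \eqref{eq:norm} and $\cB=K_o(o+\fa)$. For a bounded union of cells $S$, define
\[\cP_S=\sum_{\sigma\subset S}(-1)^{\dim\sigma}e_\sigma .\]

\begin{lemma}\label{lem:cancel}
For every integer $R\ge0$ there is a bounded set $Q_R\subset\cB$ with the following property. Let $\xi$ be fixed by $K_{o,r+R}$, and let $S=\Sigma(\cX)$ be bounded and contain $o$. Then $\cP_S\xi$ depends only on $\xi$ and $S\cap Q_R$. If $R=0$, then $\cP_S\xi=\xi$.
\end{lemma}
\begin{proof}
Let $\fa^+$ be a closed Weyl chamber. Every $x\in\cB$ lies in $K_o(o+\nu)$ for a unique $\nu=d(x)\in\fa^+$. Put
\[\Theta(\nu)=\sum_{x\in S,\ d(x)=\nu}e_x\xi .\]
Then $\cP_S\xi$ is the Euler integral of $\Theta$ over $\fa^+$. This is the sum $\sum(-1)^{\dim\sigma}\Theta(\sigma)$ over any decomposition into relatively open polytopes on which $\Theta$ is constant. It is independent of the decomposition and satisfies Fubini's theorem \cite{Vir88}.

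Subdivide $\fa^+$ into a rational simplicial fan such that no $\beta_{ij}$ changes sign on a cone, and choose a generator in $X_*(A_0)$ for each ray. Each $\nu\in\fa^+$ is uniquely $\sum_kt_k\omega_k$, where $t_k>0$ and the $\omega_k$ are the generators of a cone. Let $Q_R$ be the set of $x$ such that all coordinates $t_k$ of $d(x)$ are at most $R$. Thus $Q_0=\{o\}$. We claim that
\begin{equation}\label{eq:left}
t_k>R\quad\Longrightarrow\quad\Theta(\nu-\epsilon\omega_k)=\Theta(\nu)\ \text{ for all small }\epsilon>0 .
\end{equation}

Granting this, partition the part of each open cone where $\max t_k>R$ according to the first $k$ with $t_k>R$, and integrate first in that $t_k\in(R,\infty)$. By \eqref{eq:left} the integrand is a combination of indicators of intervals $(a,b]$, whose Euler integral is zero. So only $S\cap Q_R$ contributes, which proves the lemma.

To prove \eqref{eq:left}, put $\omega=\omega_k$, $\nu'=\nu-\epsilon\omega$, $x=o+\nu$ and $x'=o+\nu'$. For small $\epsilon$, each $\beta_{ij}(\nu')$ lies between $0$ and $\beta_{ij}(\nu)$. Since $\beta_{ij}(\omega)$ is an integer,
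\begin{equation}\label{eq:deep}
\beta_{ij}(\omega)>0\quad\Longrightarrow\quad\beta_{ij}(\nu')>R.
\end{equation}

\underline{The index sets.} By \eqref{eq:norm}, $\norm X_{x'}\le\max(\norm X_o,\norm X_x)$. As the valuation is discrete, for small $\epsilon$ the inequality $\norm X_{x'}\le1$ implies $\norm X_x\le1$. So these two inequalities are equivalent whenever $\norm X_o\le1$. Applying this to $\kappa^{\pm1}$, $\kappa\in K_o$, we see that $x$ and $x'$ have the same stabilizer in $K_o$. Applying it to $\kappa^{-1}X\kappa$, $X\in\cX$, we see that $\kappa x\in S$ if and only if $\kappa x'\in S$. Hence $\kappa x\mapsto\kappa x'$ matches the terms of $\Theta(\nu)$ and $\Theta(\nu')$.

\underline{The summands.} Since $K_{o,r+R}$ is normal in $K_o$, it suffices to prove $e_{x'}\xi=e_x\xi$ for every $\xi$ fixed by this group. For small $\epsilon$ we have $K_{x,r}\subset K_{x',r}$, again by discreteness.

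Let $g\in K_{x',r}$. Block Gaussian elimination gives $g=bu$ with $\norm{b-1}_{x'},\norm{u-1}_{x'}<q^{-r}$. Here the entries of $b$ are supported where $\beta_{ij}(\omega)\le0$, and those of $u-1$ where $\beta_{ij}(\omega)>0$. The open cell of $\GL(E)$ attached to $\omega$ meets $G$ in the open cell of $G$ \cite[Proposition~2.1.8]{CGP15}, so $b,u\in G$. By \eqref{eq:norm}, $\norm{b-1}_x\le\norm{b-1}_{x'}$, so $b\in K_{x,r}$. By \eqref{eq:deep}, $u\in K_{o,r+R}$. Thus $K_{x,r}$ and $K_{x',r}$ have the same orbit through $\xi$, and the two averages agree.
\end{proof}

\subsection{The integral formula}
\begin{proposition}\label{prop:reductive}
Let $\pi$ have finite length and $\lambda\in\Hom_H(\pi,\chi)$. For each $r$ there is an elementary $\lambda_r\in\Hom_H(\pi,\chi)$ which agrees with $\lambda$ on $\pi^{K_{o,r}}$. If $\dim\Hom_H(\pi,\chi)<\infty$, then $\lambda$ is elementary.
\end{proposition}
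\begin{proof}
Scale $Y$ so that $\Sigma=\Sigma(\{Y\})$ contains $o$. This set is $H$-stable. Let $B_n=\Sigma(\{\varpi^nE_{ij}\}_{i,j})$, where the $E_{ij}$ are the matrix units. The $B_n$ are bounded, and every bounded set lies in $B_n$ for large $n$. By Lemma~\ref{lem:cancel}, the sequence $\cP_{\Sigma\cap B_n}\xi$ is eventually constant. Call its limit $\cP\xi$. For $h\in H$, the sets $hB_n$ are also of the form $\Sigma(\cX)$ and give the same limit. Since
\[\pi(h)\cP_{\Sigma\cap B_n}=\cP_{\Sigma\cap hB_n}\pi(h),\]
$\cP$ commutes with $H$. It is the identity on $\pi^{K_{o,r}}$. Put $\lambda_r=\lambda\circ\cP$.

Consider the cells $\sigma\subset\Sigma$ with $\lambda\circ e_\sigma\ne0$; they form an $H$-stable set. Write $\sigma=g\sigma'$, with $\sigma'$ in a finite set of representatives for the $G$-orbits. Then $g^{-1}Yg$ is bounded, and $\chi$ is trivial on $H\cap gK_{\sigma',r}g^{-1}$. By Lemma~\ref{lem:proper} these cells form finitely many $H$-orbits, with representatives $\sigma_j$. Define $\xi_j^\vee\in\pi^\vee$ by $\xi_j^\vee=(-1)^{\dim\sigma_j}\vol(H_{\sigma_j})^{-1}\lambda\circ e_{\sigma_j}$, where $H_{\sigma_j}$ is the stabilizer. With a left Haar measure on $H$,
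\[\lambda_r(\pi(g)\xi)=\lim_{n\to\infty}\sum_j\int_{\{h\in H:\ h\sigma_j\subset B_n\}}\chi(h)\,\langle\pi(h^{-1}g)\xi,\xi_j^\vee\rangle\,dh .\]
The condition $h\sigma_j\subset B_n$ says that all $\varpi^nh^{-1}E_{ab}h$ lie in a fixed lattice. So the domains are compact and form a definable family. By Proposition~\ref{prop:mc} and Lemma~\ref{lem:calculus}, $\lambda_r$ is elementary.

If $J_{H,\chi}(\pi)$ is finite-dimensional, $\pi^{K_{o,r}}$ maps onto it for large $r$, and then $\lambda=\lambda_r$.
\end{proof}

\section{The closed formula}\label{sec:closed}

\begin{theorem}\label{thm:main}
Let $\pi$ have finite length, and assume one of (a), (b), (c) of Theorem~\ref{thm:A}. The following are equivalent.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $\dim\Hom_H(\pi,\chi)<\infty$.
\item Every $\lambda\in\Hom_H(\pi,\chi)$ is elementary.
\item For every such $\lambda$ there is $D$ with $\abs{W_\xi(g)}\le C(\xi)\norm g^D$ for all $\xi$ and $g$.
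\end{enumerate}
When they hold, every $W_\xi$ has the form \eqref{eq:closed}. If $\chi$ is trivial on the unipotent radical of $H$, one can take $r=1$ and $h_1=0$ there.
\end{theorem}
\begin{proof}
Corollary~\ref{cor:ac} and Proposition~\ref{prop:reductive} show that (1) implies (2).

Assume (2). By Lemma~\ref{lem:calculus}, $I(n)=\int_{\norm g\le q^n}\abs{W_\xi}^2$ is an exponential polynomial for large $n$, so it grows at most exponentially. If $K(j)$ fixes $\xi$, then $\vol(K(j))\abs{W_\xi(g)}^2\le I(\log_q\norm g)$. This gives the bound for $\xi$. An exponent which works for finitely many generators of $\pi$ works for all vectors, so (3) holds.

If (1) fails, there are a generator $\xi$ and elements $g_n$ such that the $\pi(g_n)\xi$ are linearly independent in $J_{H,\chi}(\pi)$. Prescribing $\lambda(\pi(g_n)\xi)=n\norm{g_n}^n$ contradicts (3).

Write an elementary $W_\xi$ as $\sum\psi(h_i)c_i$ with $c_i\in\cC(G)$, and apply \ref{D1} to the $\bZ$-valued functions occurring in the $c_i$. Let $p_1,\dots,p_l$ be those of the resulting polynomials which do not vanish identically on $G$. Where all of them are nonzero, the indicator of each piece is a finite function of $(p_1,\dots,p_l)$. So are the functions $\frac1e\val(p_a/p_b)$ and their exponentials. This gives \eqref{eq:closed}.

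If $\chi$ is trivial on the unipotent radical, all the functions in the preceding proofs belong to $\cC$, which gives the last assertion.
\end{proof}

\begin{corollary}
Let $(H,\chi)$ be arbitrary and $\pi$ irreducible. If $\dim\Hom_H(\pi',\chi)<\infty$ for every irreducible $\pi'$ with the same cuspidal support as $\pi$, then every $\lambda\in\Hom_H(\pi,\chi)$ is elementary.
\end{corollary}
\begin{proof}
Write $\pi$ as a quotient of a representation $I$ as in (c). All constituents of $I$ have the same cuspidal support, so $\dim\Hom_H(I,\chi)<\infty$. Apply the theorem to $I$.
\end{proof}

\section{The asymptotic expansion}\label{sec:torus}

\begin{theorem}\label{thm:torus}
Let $\lambda$ be an elementary functional on a finite-length representation $\pi$, and let $T\subset G$ be a split torus. Then \eqref{eq:expansion} holds, with a finite set $\Gamma$ independent of $\xi$.
\end{theorem}
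\begin{proof}
Identify $T$ with $(F^\times)^d$ and write $\varpi^n=(\varpi^{n_1},\dots,\varpi^{n_d})$. Let $\xi_i$ be finitely many generators of $\pi$.

\underline{The valuations.} Let $\xi$ be an eigenvector of $T(\Oo)$, with character $\omega$. Extend $\omega$ to $T$ by $\omega(\varpi^n)=1$, and put $w_\xi(n)=W_\xi(\varpi^n)$, so that $W_\xi(t)=\omega(t)w_\xi(\val t)$. Such vectors span $\pi$. For a fixed large $j$, $w_\xi(n)$ is the average of $W_\xi$ over $\varpi^n(1+\fp^j)^d$. Hence $w_\xi\in\cE(\bZ^d)$, and by Lemma~\ref{lem:cones} it is a sum of cone functions.

We need a description which is uniform in $\xi$. The sets $\varpi^n(1+\fp^j)^d$ are not definable uniformly in $j$, so we pass to products, in which $\omega$ cancels. The function
\[(g,g',n)\mapsto\int_{\val t=n}\lambda(\pi(tg)\xi_i)\,\overline{\lambda(\pi(tg')\xi_{i'})}\,dt\]
is elementary. By Lemma~\ref{lem:cones} and sesquilinearity, there are a finite set $\Psi$ of integral linear forms and a finite-dimensional translation-invariant space $\mathcal F$ of exponential polynomials with the following property. For every $\xi$ as above and every $a\in\bZ^d$,
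\begin{equation}\label{eq:products}
n\mapsto w_\xi(n+a)\overline{w_\xi(n)}\quad\text{is a sum of functions }P\cdot1_C,
\end{equation}
where $P\in\mathcal F$ and $C$ is an intersection of half-spaces $\{\beta\ge b\}$, $\beta\in\Psi$.

\underline{The charts.} Choose a complete regular fan such that no $\beta\in\Psi$ changes sign on a cone. The $F$-points of the corresponding smooth toric variety form a compact totally disconnected space $\overline T\supset T$. Each maximal cone gives an isomorphism $\ell\colon T\to(F^\times)^d$, which extends to an open chart $F^d\subset\overline T$. Partition $\overline T$ into compact open sets $\Omega_\ell$, each contained in its chart. Every $\beta\in\Psi$ extends to a morphism $\overline T\to\bP^1$, so the functions $1_C(\val t)$ extend to locally constant functions on $\overline T$.

We fix $\ell$ and use its coordinates $(x_1,\dots,x_d)$ on $T$ from now on. Write $\omega(t)=\prod_i\omega_i(x_i)$, and let $\nu_i$ be the coordinate cocharacters, viewed also as the basis of $\bZ^d$. Choose $b$ such that $\Omega_\ell\subset(\fp^b)^d$, and put $\mathcal D=\{n:n_i\ge b\ \forall i\}$. By compactness of $(\fp^b)^d$, there is $b'\ge b$ such that for each $i$, the function $\abs{w_\xi}^2$ is an exponential polynomial in $n_i$ on $\mathcal D\cap\{n_i\ge b'\}$. The same holds for any given finite set of eigenvectors, with a common $b'$.

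\underline{The recurrences.} Apply Lemma~\ref{lem:germ} to the functions $\lambda(\pi(\nu_i(s)g)\xi_j)$. We obtain $m_0$ such that for every $\eta\in\pi$, the function $s\mapsto W_\eta(\nu_i(s))$ is $(1+\fp^{m_0})$-invariant near $0$. The average of $\lambda(\pi(\nu_i(s)g)\xi_j)$ over $s\in\varpi^n(1+\fp^{m_0})$ is elementary in $(g,n)$, since $m_0$ is now fixed. By Lemma~\ref{lem:calculus}(i) there is a polynomial $R$, with $R(0)\ne0$ and independent of $\eta$, such that the shift operator $R(\pi(\nu_i(\varpi)))$ kills the germ at $+\infty$ of every sequence $W_\eta(\nu_i(\varpi^n))$. We take the same $m_0$ and $R$ for all $i$ and $\ell$.

For our eigenvector $\xi$, call $i$ \emph{ramified} if $\omega_i$ is nontrivial on $1+\fp^{m_0}$. Put $\eta_i=\xi$ if $i$ is ramified, and $\eta_i=R(\pi(\nu_i(\varpi)))\xi$ otherwise. Apply the previous paragraph to the translates of $\xi$ by $T$. In both cases it shows that $w_{\eta_i}(n)=0$ for large $n_i$, when the other coordinates are fixed. But $\abs{w_{\eta_i}}^2$ is an exponential polynomial in $n_i$ on $\mathcal D\cap\{n_i\ge b'\}$ for a suitable $b'$. An exponential polynomial which vanishes eventually is zero. Hence
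\begin{equation}\label{eq:recurrence}
w_{\eta_i}=0\quad\text{on }\mathcal D\cap\{n_i\ge b'\},\qquad1\le i\le d.
\end{equation}

\underline{Conclusion.} Let $\mathcal F_i$ be the space of sequences on $[b,\infty)$ which, from $b'$ on, vanish if $i$ is ramified and satisfy the recurrence $R$ otherwise. It is finite-dimensional. By \eqref{eq:recurrence}, $w_\xi|_{\mathcal D}$ lies in $\mathcal F_i$ as a function of each variable $n_i$, so it lies in $\mathcal F_1\otimes\dots\otimes\mathcal F_d$.

For $v\in\mathcal F_i$, extend $\omega_i(x)v(\val x)$ by zero to $F^\times$. If $i$ is ramified, this is a Schwartz--Bruhat function. Otherwise it is a sum of a Schwartz--Bruhat function and of functions $\omega_i(x)P(\val x)\phi(x)$, where $\phi\in\cS(F)$ and $P$ runs over a basis of the solutions of $R$. In that case $\omega_i$ is a character of the finite group $F^\times/\varpi^\bZ(1+\fp^{m_0})$. Taking products over $i$, multiplying by $1_{\Omega_\ell}$ and summing over $\ell$, we obtain \eqref{eq:expansion} with $\Gamma$ independent of $\xi$.
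\end{proof}

\section{A unique model without moderate growth}\label{sec:counter}

\begin{theorem}\label{thm:counter}
There are $m\ge1$, a connected algebraic subgroup $H$ of $G=\GL_{2m}\times\SL_2\times\SL_2$, an irreducible unitary representation $\pi$ of $G$, and unitary characters $\chi_z$ of $H$ indexed by $\abs z=1$, with the following properties.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $z$ is not a root of unity, then $\dim\Hom_H(\pi,\chi_z)=1$.
\item For every $\xi\ne0$ and every function $\Xi\colon G\to\mathbb R_{>0}$ there is such a $z$ for which $W_\xi/\Xi$ is unbounded, where $W_\xi$ is formed with a nonzero element of $\Hom_H(\pi,\chi_z)$.
\end{enumerate}
\end{theorem}
Theorem~\ref{thm:C} follows by taking $\Xi(g)=e^{\norm g}$, since the vectors $\xi$ for which $W_\xi$ has moderate growth form a subrepresentation.

\begin{proof}
\underline{The variety.} Let $Y=\bP^2(F)$, on which $t\in F^\times$ acts by $\diag(t,t,1)$. Put
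\[\gamma(y_1:y_2:y_3)=(\varpi(y_1+y_2):\varpi y_2:y_3).\]
Let $O\subset Y\times Y$ be the union of the diagonal, the graph of $\gamma$, and $\{y_1=0\}\times\{(0:0:1)\}$. It is $F^\times$-stable. Let $R\subset F^3\otimes F^2$ be the set of tensors of rank at most one, and put
\[X=\{(y\otimes v,\ y'\otimes v'):\ ([y],[y'])\in O,\ v,v'\in F^2\}\subset R\times R.\]
Since $O$ is projective, $X$ is the set of $F$-points of a closed subvariety. It is stable under $L=\SL_2\times\SL_2\times F^\times$. We regard $X$ as a subset of $E=(F^3\otimes F^2)^{\oplus2}\oplus F$, with last coordinate $0$. Let $t\in F^\times$ act on the last line by $t^{-8}$, so that $L$ acts on $E$ with determinant one.

\underline{The unipotent radical.} Let $\tilde E=\operatorname{Sym}^N(F\oplus E)$, $m=\dim\tilde E$ and $\tilde x=(1,x)^N$. For large $N$, the set $\{\tilde x:x\in X\}$ is cut out by homogeneous quadratic equations inside the hyperplane where the first coordinate is $1$. Let $\cA$ be the affine span of the tensors $\tilde x\otimes\tilde x$. A tensor of rank at most one in $\cA$ is symmetric with first entry $1$, and satisfies those equations. So it is $\tilde x\otimes\tilde x$ for some $x\in X$.

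Let $U$ be the space of linear forms $u$ on $\tilde E\otimes\tilde E$ which are constant on $\cA$, and put $\chi(u)=\psi(u(\cA))$. This character is nontrivial. View $u$ as a map $\tilde E\to\tilde E^*$, acting on $\tilde E\oplus\tilde E^*$ by $(x,y)\mapsto(x,y+ux)$. With the natural action of $L$ and its projection to $\SL_2\times\SL_2$, this embeds $H=L\ltimes U$ in $G$. Extend $\chi$ to $\chi_z$ by $t\mapsto z^{-\val t}$ on $F^\times$ and trivially on $\SL_2\times\SL_2$.

Let $\Pi$ be the representation of $\GL_{2m}$ unitarily induced from the trivial character of the parabolic subgroup of type $(1,2m-1)$. It is irreducible \cite{Zel80}. Put $\pi=\Pi\otimes\St\otimes\St$, where $\St=\cS(\bP^1)/\bC$ is the Steinberg representation.

The space of $\Pi$ consists of the smooth functions $f$ on $(\tilde E\oplus\tilde E^*)\setminus0$ with $f(tw)=\abs t^{-m}f(w)$. The group $U$ acts trivially on their restrictions to $\tilde E^*$. So in computing $J_{U,\chi}(\Pi)$ we may keep only the functions vanishing there. The Fourier transform in the second variable identifies these with $\cS$ of the quotient of $(\tilde E\setminus0)\times\tilde E$ by $(x,\eta)\sim(tx,t^{-1}\eta)$. There $u$ acts by multiplication by $\psi(u(x\otimes\eta))$, and $L$ acts geometrically. Hence $J_{U,\chi}(\Pi)\cong\cS(X)$ as $L$-modules.

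\underline{The two copies of $\SL_2$.} For a representation $\cV$ of $\SL_2$ let $\Theta(\cV)$ be the coinvariants of $\cV\otimes\St$. Its dual is $\Hom_{\SL_2}(\cV,\St)$. Define $A\colon\cS(R\setminus0)\to\cS(Y\times\bP^1)$ by
\[Af([y],[v])=\int_{F^\times}f(t\,y\otimes v)\,d^\times t,\qquad\vol(\Oo^\times)=1 .\]
The set $R\setminus0$ is a bundle over $Y$ with fiber $F^2\setminus0$, and the Jacquet module of $\St$ is one-dimensional. So $A$ induces an $\cS(Y)$-linear isomorphism $\Theta(\cS(R\setminus0))\cong\cS(Y)$. A distribution $\mu$ on $Y$ corresponds to the map $f\mapsto\int Af(y,\cdot)\,d\mu(y)$ into $\St$.

Let $f_0$ be the indicator of $R\cap(\Oo^3\otimes\Oo^2)$. Then $\cS(R)=\cS(R\setminus0)\oplus\bC f_0$, and an equivariant map to $\St$ kills $f_0$, because $\St$ has no nonzero $\SL_2(\Oo)$-fixed vector. The function
\[A(g\cdot f_0-f_0)=\log_q(\norm v/\norm{g^{-1}v})\]
is independent of $y$, and is not constant in $v$ for $g\notin\SL_2(\Oo)$. So the map attached to $\mu$ extends to $\cS(R)$ if and only if $\mu(1)=0$. That is, $\Theta(\cS(R))=\cS(Y)/\bC$.

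The complement of $X$ in $R\times R$ is the part of $(R\setminus0)^2$ lying over $Y^2\setminus O$. By right exactness, the $\SL_2\times\SL_2$-coinvariants of $\cS(X)\otimes\St\otimes\St$ are the quotient of $(\cS(Y)/\bC)^{\otimes2}$ by the image of $\cS(Y^2\setminus O)$. This quotient is
\begin{equation}\label{eq:corr}
\cS(O)\big/\big(\pr_1^*\cS(Y)+\pr_2^*\cS(Y)\big).
\end{equation}

\underline{The torus.} Let $z$ not be a root of unity. As $z\ne1$, removing the $F^\times$-fixed points from $Y$ and $O$ does not change the $(F^\times,\chi_z)$-coinvariants. What remains of $Y$ is $F^2\setminus0$. What remains of $O$ is, through $\pr_1$, the disjoint union of two copies of $F^2\setminus0$ and of $0\times F^\times$. Let $I$ be the coinvariants of $\cS(F^2\setminus0)$, and put $\delta(f)=\int f(0,t)z^{-\val t}d^\times t$. By \eqref{eq:corr}, $J_{H,\chi_z}(\pi)$ is the cokernel of
\[I\oplus I\to I\oplus I\oplus\bC,\qquad(f_1,f_2)\mapsto(f_1+f_2,\ f_1+\gamma^*f_2,\ \delta(f_1)).\]
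On $I$ we have $\gamma^*=z\,u^*$, where $u(y_1,y_2)=(y_1+y_2,y_2)$. Each $f$ is fixed by $u^{p^n}$ for some $n$. So $1-\gamma^*$ is invertible, with
\[(1-\gamma^*)^{-1}f=(1-z^{p^n})^{-1}\sum_{0\le j<p^n}z^j\,f\circ u^j .\]
The cokernel is therefore one-dimensional, which proves (1). Its dual is spanned by
\[\lambda_z(a,b,c)=c-\delta(a)+\delta\big((1-\gamma^*)^{-1}(a-b)\big).\]
(The last term is a complex version of Koblitz's measure \cite{Kob79}.)

\underline{Small divisors.} Let $b_n$ be the indicator of $p^n\Oo\times\Oo^\times$, regarded as a function on the graph of $\gamma$. Lift its class in \eqref{eq:corr} to a vector $\xi_n\in\pi$, which does not depend on $z$. The formulas above give $\abs{\lambda_z(\xi_n)}=\abs{1-z^{p^n}}^{-1}$. Write $\xi_n=\sum_ic_{n,i}\pi(g_{n,i})\xi$ and put $A_n=\sum_i\abs{c_{n,i}}\,\Xi(g_{n,i})$. If $W_\xi/\Xi$ is bounded, then $A_n\abs{1-z^{p^n}}$ is bounded away from zero. But the set of $z$ with $\liminf A_n\abs{1-z^{p^n}}=0$ is a $G_\delta$ containing all $p$-power roots of unity. It is dense, so by Baire's theorem it contains a point which is not a root of unity.
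\end{proof}

\section{Central extensions}\label{sec:covers}

Assume that $F$ contains the group $\mu_m$ of $m$-th roots of unity. Let $\widetilde G$ be the central extension of $G$ by $\mu_m$ attached to a central extension of $\mathbf G$ by $\mathbf K_2$ \cite[\S10]{BD01}. This includes the covers of Matsumoto and their restrictions to Levi subgroups, which are used in the doubling method. Unipotent subgroups split canonically. For a torus $T\subset G$ and $t\in T$, put $t^\sharp=\tilde t^{\,2m}$, where $\tilde t$ is any lift of $t$. This is a continuous homomorphism, whose image has finite index in the preimage of $T$.

\begin{theorem}\label{thm:covers}
Let $\pi$ be a finite-length representation of $\widetilde G$, and let $\chi$ be a character of a unipotent subgroup $U$ with $\dim\Hom_U(\pi,\chi)<\infty$. Then the functions $W_\xi$ are elementary and of moderate growth. For every split torus $T$, the functions $t\mapsto W_\xi(t^\sharp)$ have expansions \eqref{eq:expansion}.
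\end{theorem}
\begin{proof}
We first make $\widetilde G$ a definable group. The $\mathbf K_2$-torsor has sections over a finite Zariski open cover of $\mathbf G$, and these give continuous local sections of $\widetilde G\to G$. Using the first available one at each point, we identify $\widetilde G$ with $G\times\mu_m$. Sections of $\mathbf K_2$ are locally products of symbols. So the transition functions and the cocycle are piecewise products of Hilbert symbols of regular functions, and they are definable. Hence the multiplication and all compact open subsets of $\widetilde G$ are definable. So are $t\mapsto t^\sharp$ and the splitting of $U$, which sends $u$ to the $m$-th power of any lift of $u^{1/m}$.

The proof of Proposition~\ref{prop:mc} now applies, with $\nu_i(\varpi)^\sharp$ in place of $\nu_i(\varpi)$. These elements centralize the preimage of the minimal Levi subgroup, and small subgroups $K'$ lift together with their Iwahori factorizations. The proofs of Proposition~\ref{prop:unipotent}, of (2)$\Rightarrow$(3) in Theorem~\ref{thm:main}, and of Theorem~\ref{thm:torus} need no change.
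\end{proof}

For these covers, the moderate growth assertion of \cite[Theorem~9.1]{Kap26} therefore holds without the assumption, made there, that a Zelevinsky model exists.

\section{Applications: $(k,c)$ models and rationality of zeta integrals}\label{sec:applications}

\subsection{Expansions of $(k,c)$ model functions}
Let $M\ltimes U$ be the standard parabolic subgroup of $\GL_{kc}$ of type $(c^k)$. Put $h(u)=\sum_i\operatorname{tr}u_{i,i+1}$ and $\psi_k=\psi\circ h$.

\begin{theorem}\label{thm:kc}
Let $\rho$ have finite length and $\dim\Hom_U(\rho,\psi_k)<\infty$; for example, let $\rho$ be a $(k,c)$ representation. Let $\lambda\in\Hom_U(\rho,\psi_k)$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The functions $W_\xi$ have expansions \eqref{eq:expansion} on the diagonal torus.
\item For each $\xi$ there are nonzero regular functions $p_1,\dots,p_l$ on $M$ and a finite function $\gamma$ such that $W_\xi=\gamma(p_1,\dots,p_l)$ on $M'=\{p_1\cdots p_l\ne0\}\subset M$.
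\item The variety $M'$ has a smooth compactification with normal crossing boundary, near each $F$-point of which $W_\xi$ is a finite function of suitable local coordinates.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Theorems~\ref{thm:main} and \ref{thm:torus}.

For (2) it suffices, by \ref{D1}, to show that $W_\xi|_M\in\cC(M)$. By \S~\ref{sec:unipotent}, $\lambda$ is a finite sum of functionals $B^{\sigma,\sigma'}(\cdot,\eta)$. Put $t_a=\diag(a^{k-1}I_c,\dots,aI_c,I_c)$, and choose $j$ such that $t_a$ fixes $\xi$ and these vectors $\eta$ for all $a\in1+\fp^j$. Since $t_a$ is central in $M$, it fixes $\rho(x)\xi$ for all $x\in M$.

Write $B_{n,m}(\rho(x)\xi,\eta)$ as a triple integral over $(g,u,u')$, using \eqref{eq:gram}. The only factor of the integrand outside $\cC$ is $\psi(h(u')-h(u))$. Replacing $g$ by $gt_a^{-1}$ and conjugating $u$ and $u'$ by $t_a$ replaces $h$ by $ah$, and changes nothing else. Averaging over $a$ replaces $\psi$ by a Schwartz--Bruhat function, which lies in $\cC(F)$. So the integral and its asymptotic coefficients belong to $\cC$.

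For (3), apply Hironaka's theorem. Locally each $p_j$ is a unit times a monomial in the coordinates, and $\gamma$ is invariant under an open subgroup.
\end{proof}

\subsection{Rationality}
Let $\lambda_j$ be finitely many elementary functionals on finite-length representations $\pi_j$ of groups $G_j$, reductive or as in \S~\ref{sec:covers}. Let $Y$ be a definable subset of an algebraic group with a left Haar measure, and let $f\in\cE(Y)$. Fix definable maps $\iota_j\colon Y\to G_j$, $\iota\colon Y\to F^b$ and $\alpha\colon Y\to\bZ^d$. For $\xi_j\in\pi_j$, $\Phi\in\cS(F^b)$ and $s\in\bC^d$, put
\[Z(s,\xi,\Phi)=\int_Yf(y)\,\Phi(\iota(y))\prod_jW_{\xi_j}(\iota_j(y))\;q^{-\langle s,\alpha(y)\rangle}\,dy .\]

\begin{theorem}\label{thm:rational}
Assume that these integrals converge absolutely on a nonempty open set of $s$, independent of the data. Then there is a finite product $Q(s)$ of factors $1-zq^{-\langle s,\nu\rangle}$, with $\nu\in\bZ^d\setminus0$, such that $Q(s)Z(s,\xi,\Phi)$ is a Laurent polynomial in the $q^{-s_i}$ for all $\xi$ and $\Phi$.
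\end{theorem}
\begin{proof}
By linearity we may take each $\xi_j$ to be a translate of a generator, and $\Phi$ the indicator of a ball. Such data are parametrized by a definable set $X$. By Lemma~\ref{lem:calculus}, $Z=\sum_nA(x,n)q^{-\langle s,n\rangle}$ with $A\in\cE(X\times\bZ^d)$. Multiplication by $q^{-\langle s,\nu\rangle}$ acts on $A$ by the translation $\tau_\nu$. By Lemma~\ref{lem:cones}, it suffices to find, for one cone function $\varphi=P\cdot1_C$, a product of operators $1-z\tau_\nu$ which makes $\varphi$ finitely supported.

For each $\nu\ne0$, some product $D_\nu$ of operators $1-z\tau_\nu$ kills $P$. Let $\beta_1,\dots,\beta_r$ be the forms defining $C$. If $r<d$, take $\nu$ in their common kernel; then $D_\nu\varphi=0$. If $r=d$, take $\nu_i\ne0$ killed by all $\beta_j$ with $j\ne i$. Then $\beta_i$ is bounded on the support of $D_{\nu_i}\varphi$, so $D_{\nu_1}\cdots D_{\nu_d}\varphi$ has finite support.
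\end{proof}

Unlike Bernstein's continuation principle, this argument requires no uniqueness property of the integral.

\begin{corollary}
Let $\rho$ and $\rho'$ be representations of types $(k,c)$ and $(k',c)$, with $k\le k'$. Let $W$ and $W'$ vary in their models with respect to $\psi$ and $\psi^{-1}$, and consider
\[\int_{U\backslash\GL_{kc}}W(g)\,W'(\diag(g,I_{(k'-k)c}))\,\abs{\det g}^s\,dg,\]
where for $k=k'$ the integrand is multiplied by a Schwartz--Bruhat function of the last $c$ rows of $g$. These integrals are rational in $q^{-s}$ and have a common denominator.
\end{corollary}
\begin{proof}
They converge absolutely in a fixed right half-plane by \cite[Theorem~10.2]{Kap26}. By the Iwasawa decomposition they are integrals over $M\times\GL_{kc}(\Oo)$, to which Theorem~\ref{thm:rational} applies.
\end{proof}

For Speh representations, integrals of this kind were studied by Lapid and Mao \cite{LM20} when $k'=k$, and by Atobe, Kondo and Yasuda \cite{AKY22} when $k'=k+1$. The general family was introduced in \cite{Kap26}, where its convergence was proved.

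\end{document}
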